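\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dxx}{\partial_{xx}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Nth}{N_{\rm th}}
\newcommand{\Nin}{N_{\rm in}}
\newcommand{\rin}{\rho_{\rm in}}
\DeclareMathOperator{\sgn}{sign}

\title[Speed Selection in a Go-or-Grow Model]{Speed selection in a minimal
Go-or-Grow model: a short proof by weighted masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Demircigil's weak speed-selection theorem for a model
in which cells divide above a nutrient threshold and migrate below it. The
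proof uses two explicit weights and Duhamel's formula for the nutrient. It
shows that the position $\bar x(t)$ of the threshold satisfies
$\limsup_{t\to+\infty}\bar x(t)/t=\s^*$, where $\s^*$ is the minimal wave
speed. This implies both of the original inequalities on the instantaneous
speed, without the assumption that this speed is bounded.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we consider the speed at which a population of cells invades a
nutrient that it consumes. The cell density $\rho(t,x)$ and the nutrient
concentration $N(t,x)$ solve, for $t>0$ and $x\in\R$,
\begin{subequations}\label{model}
\begin{align}
&\dt\rho-\dxx\rho+\dx\big(\chi\sgn(\dx N)\one_{N\leq\Nth}\,\rho\big)
 =\one_{N>\Nth}\,\rho,\label{model:a}\\
&\dt N-D\dxx N=-\rho N,\label{model:b}
\end{align}
\end{subequations}
where $\chi$, $D$ and $\Nth$ are positive constants. Thus a cell either climbs
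the nutrient gradient at speed $\chi$ (``Go'') or divides at unit rate
(``Grow''), according to whether $N$ is below or above $\Nth$.

We adopt the framework of \cite[Section~5]{demircigil}. The initial data
$\rin,\Nin$ are bounded and nonnegative, and $\Nin$ increases from $0$ at
$-\infty$ to $N_\infty>\Nth$ at $+\infty$. We are given a nonnegative solution
that exists for all time and is bounded on each strip $[0,T]\times\R$. For
every $t$, the function $N(t,\cdot)$ is assumed to be strictly increasing and
to take the value $\Nth$ at a point $\bar x(t)$. Equation \eqref{model:a} then
reads
\begin{equation}\label{interface}
\dt\rho-\dxx\rho+\dx\big(\chi\one_{x\leq\bar x(t)}\,\rho\big)
=\one_{x>\bar x(t)}\,\rho .
\end{equation}

System \eqref{model} was proposed by Cochet-Escartin et al.\ \cite{cochet} to
describe rings of \textit{Dictyostelium discoideum} cells escaping a region
that they have depleted of oxygen. Its mathematical analysis is due to
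Demircigil \cite{demircigil}, who proved local well-posedness, classified the
traveling waves and described their inside dynamics. Waves exist exactly for
the speeds $\s\geq\s^*$, where
\begin{equation}\label{speed}
\s^*:=\min_{0<p\leq1/\chi}\Big(p+\frac1p\Big)
=\begin{cases}
\chi+1/\chi&\text{if }\chi>1,\\
2&\text{if }\chi\leq1.
\end{cases}
\end{equation}
The minimum is attained at $\lambda^*:=\min\{1,1/\chi\}$. Up to a constant
factor, the cell profile of the slowest wave is
\begin{equation}\label{profile}
\rho^{\s^*}(z)=\begin{cases}
1&\text{if }z\leq0,\\
e^{-\chi z}&\text{if }z>0\text{ and }\chi>1,\\
\big(1+(1-\chi)z\big)e^{-z}&\text{if }z>0\text{ and }\chi\leq1.
\end{cases}
\end{equation}
In our proofs, \eqref{speed} and \eqref{profile} serve only as definitions.

The main question of \cite{demircigil} is whether the Cauchy problem selects
the speed $\s^*$. The same speed occurs in scalar problems such as the
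Burgers--F/KPP equation, where the position of the front is known very
precisely \cite{an}. There are also Go-or-Grow models without a nutrient, in
which the switch depends on the population itself; see \cite{tomasevic} and the
introduction of \cite{demircigil}. Results on these models do not apply to
System \eqref{model}, which is coupled to $N$ and has no comparison principle.
In this respect it is closer to the systems of combustion theory
\cite{berestycki,collet} and to prey--predator systems \cite{ducrot}. To our
knowledge, the only earlier proof of speed selection for System \eqref{model}
is the one in \cite{demircigil}.

\section*{Results and Strategies of Proof}

The speed-selection theorem \cite[Theorems~5.1 and~5.2]{demircigil} states
that, if $\dot{\bar x}\in L^\infty(\R_+)$, then
\begin{align}
\liminf_{t\to+\infty}\dot{\bar x}(t)&\leq\s^*
\qquad\text{when }\rin/\rho^{\s^*}\in L^\infty(\R),\label{old-upper}\\
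\limsup_{t\to+\infty}\dot{\bar x}(t)&\geq\s^*
\qquad\text{when }\rin\not\equiv0.\label{old-lower}
\end{align}
The condition $\rin\not\equiv0$ is implicit in \cite{demircigil}, where it is
used at the end of the proof. It is necessary, since without cells $N$ solves
the heat equation and $\bar x(t)=O(\sqrt t)$.

In Section~\ref{Sect-Spreading}, we prove that
$\limsup_{t\to+\infty}\bar x(t)/t$ is at most $\s^*$ under the hypothesis of
\eqref{old-upper} (Theorem~\ref{ThmUpper}), and at least $\s^*$ under that of
\eqref{old-lower} (Theorem~\ref{ThmLower}). Nothing is assumed on
$\dot{\bar x}$. Inequalities \eqref{old-upper} and \eqref{old-lower} follow,
because every locally absolutely continuous function $\bar x$ satisfies
\begin{equation}\label{average}
\liminf_{t\to+\infty}\dot{\bar x}(t)
\leq\limsup_{t\to+\infty}\frac{\bar x(t)}{t}
\leq\limsup_{t\to+\infty}\dot{\bar x}(t).
\end{equation}

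The proof in \cite{demircigil} takes place in the frame of the threshold. For
\eqref{old-upper}, it compares $\rho$ with a faster traveling wave, applies an
extinction theorem for neutral fractions in the spirit of \cite{garnier}, and
bounds $N$ from below by the solution of a half-line problem. For
\eqref{old-lower}, it shows that a weighted mass of cells grows exponentially
if the threshold is slow. It then has to show that part of this mass lies ahead
of the threshold, which requires an auxiliary conservative equation, a
tightness estimate and the parabolic Harnack inequality.

We use only frames of constant speed, so that $\dot{\bar x}$ never appears. For
the upper bound, the moments $\int e^{\lambda x}\rho\,dx$ with
$0<\lambda<\lambda^*$ grow at rate at most $1+\lambda^2$, wherever the
threshold is. Hence almost no cells are ahead of $ct$ when $c>\s^*$, and the
nutrient further ahead is not consumed. For the lower bound, we use the
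inequality
\begin{equation}\label{cost}
\one_{N>\Nth}\,\rho\leq\frac{\rho N}{\Nth},
\end{equation}
which says that each division costs at least $\Nth$ units of nutrient. The sum
$\rho+N/\Nth$ therefore has no positive source. This rules out exponential
growth on both sides of the threshold at once, and there is no need to locate
the growing mass.

Two ideas are borrowed. The role of the weight $e^{z/\chi}$, and the idea of
making it integrable by slowly decreasing its logarithmic slope, come from
\cite[Section~5.2]{demircigil}; our weight \eqref{gaussian} is an explicit
version of that construction. Integrating a combination of reactant and product
against a slowly varying weight is a classical device in combustion theory; see
for instance \cite{collet}. Our proofs use no result from these papers.

\section{Weighted Masses and Duhamel's Formula}\label{Sect-Identities}

In this section, we write the equations in the form in which they will be used.
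Equations \eqref{interface} and \eqref{model:b} are understood in the sense of
distributions, which includes the continuity of the flux across the threshold.
We only require $\rho$ to be weakly continuous in time and $N$ to be
continuous, up to $t=0$, as is the case in \cite{demircigil}. Since
$N(t,\cdot)$ is strictly increasing, $\bar x$ is then continuous. Integrals
without bounds are over $\R$.

Let $c\in\R$ and $\phi\in W^{2,1}(\R)$. Testing \eqref{interface} against
$\phi(x-ct)$ gives
\begin{equation}\label{mass-rho}
\frac{d}{dt}\int\phi\,\rho\,dx
=\int\big(\phi''-c\phi'+\chi\phi'\,\one_{x\leq\bar x(t)}
+\phi\,\one_{x>\bar x(t)}\big)\rho\,dx,
\end{equation}
where $\phi$ and its derivatives are evaluated at $x-ct$. Testing
\eqref{model:b} against $\phi(x)$ gives
\begin{equation}\label{mass-N}
\frac{d}{dt}\int\phi\,N\,dx=\int\big(D\phi''N-\phi\,\rho N\big)\,dx .
\end{equation}
Both identities are meant after integration in time. For $\phi\in C_c^\infty$
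they are the weak form of the equations. They extend to $W^{2,1}(\R)$ by
density, because $\rho$ and $N$ are bounded on $[0,T]\times\R$.

Our first weight is $\psi_\lambda(x):=1/\cosh(\lambda x)$, for $\lambda>0$.
Since $\psi_\lambda'=-\lambda\tanh(\lambda x)\psi_\lambda$ and
$\psi_\lambda''=\lambda^2(1-2\psi_\lambda^2)\psi_\lambda$, it belongs to
$W^{2,1}(\R)$, and
\begin{equation}\label{sech}
\psi_\lambda'\leq\lambda\psi_\lambda,\qquad
\psi_\lambda''\leq\lambda^2\psi_\lambda,\qquad
\psi_\lambda(x)\geq e^{-\lambda|x|}.
\end{equation}

Finally, let $\Gamma_t(x):=(4\pi Dt)^{-1/2}e^{-x^2/(4Dt)}$. Duhamel's formula
for \eqref{model:b} reads $N(t,\cdot)=\Gamma_t*\Nin-w(t,\cdot)$, where
\begin{equation}\label{duhamel}
w(t,x):=\int_0^t\!\!\int\Gamma_{t-s}(x-y)\,\rho(s,y)N(s,y)\,dy\,ds .
\end{equation}
The functions $N$ and $w$ are nonnegative and their sum is at most $N_\infty$.
Hence each of them is at most $N_\infty$.

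\section{Selection of the Minimal Speed}\label{Sect-Spreading}

\subsection{The Threshold cannot move at a faster Speed}

\begin{thm}\label{ThmUpper}
Suppose that $\int e^{\lambda x}\rin\,dx<+\infty$ for every
$\lambda\in(0,\lambda^*)$. Then
\[
\limsup_{t\to+\infty}\frac{\bar x(t)}{t}\leq\s^*.
\]
\end{thm}

By \eqref{profile}, $\rho^{\s^*}(z)\leq(1+z)e^{-z}$ for $z\geq0$. As
$\lambda^*\leq1$, the hypothesis holds whenever $\rin$ is bounded by a multiple
of $\rho^{\s^*}$ or of one of its translates. Thus Theorem~\ref{ThmUpper} and
\eqref{average} give \eqref{old-upper}.

\begin{proof}
Fix $c>\s^*$ and $\e>0$. By \eqref{speed}, there is $\lambda\in(0,\lambda^*)$
such that $\delta:=c\lambda-\lambda^2-1>0$. Set
$M:=\int e^{\lambda x}\rin\,dx$.

\medskip
\textit{Step 1: The mass of cells ahead of $ct$ is exponentially small.}

For $R>0$, consider the truncated exponential
\[
\phi_R(x):=\frac{e^{\lambda x}}{1+e^{2\lambda(x-R)}}
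=\frac{e^{\lambda R}}{2}\,\psi_\lambda(x-R).
\]
By \eqref{sech} and $\chi\lambda\leq1$, we have $\phi_R''\leq\lambda^2\phi_R$
and $\chi\phi_R'\leq\phi_R$. Identity \eqref{mass-rho} in the static frame
therefore gives
\[
\frac{d}{dt}\int\phi_R\,\rho\,dx\leq(\lambda^2+1)\int\phi_R\,\rho\,dx .
\]
We integrate in time and let $R\to+\infty$. By monotone convergence,
$\int e^{\lambda y}\rho(s,y)\,dy\leq Me^{(\lambda^2+1)s}$ for all $s\geq0$, and
hence
\begin{equation}\label{tail}
\int_{ct}^{+\infty}\rho(s,y)\,dy\leq Me^{-\delta t}
\qquad\text{for }0\leq s\leq t.
\end{equation}

\medskip
\textit{Step 2: The nutrient at $(c+\e)t$ converges to $N_\infty$.}

We take $x=(c+\e)t$ in \eqref{duhamel} and split the integral at $y=ct$. For
$y\leq ct$, we have $(x-y)^2\geq\e^2t^2+(ct-y)^2$, so that
\[
\Gamma_{t-s}(x-y)\leq e^{-\e^2t/(4D)}\,\Gamma_{t-s}(ct-y).
\]
For $y>ct$, we bound $\Gamma_{t-s}$ by its maximum and $N$ by $N_\infty$, and
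use \eqref{tail}. Adding the two parts,
\[
w\big(t,(c+\e)t\big)\leq e^{-\e^2t/(4D)}\,w(t,ct)
+N_\infty Me^{-\delta t}\sqrt{\frac{t}{\pi D}} .
\]
The right-hand side tends to $0$, because $w\leq N_\infty$. Moreover, by
dominated convergence,
\[
(\Gamma_t*\Nin)\big((c+\e)t\big)
=\int\Gamma_1(y)\,\Nin\big((c+\e)t-\sqrt t\,y\big)\,dy
\longrightarrow N_\infty .
\]
Hence $N(t,(c+\e)t)\to N_\infty>\Nth$, and so $\bar x(t)<(c+\e)t$ for all large
$t$. Since $c>\s^*$ and $\e>0$ are arbitrary, the theorem follows.
\end{proof}

\subsection{The Threshold cannot keep a slower Speed}

\begin{thm}\label{ThmLower}
Suppose that $\rin\not\equiv0$. Then
\[
\limsup_{t\to+\infty}\frac{\bar x(t)}{t}\geq\s^*.
\]
\end{thm}

No decay of the bounded function $\rin$ is required here.
Theorem~\ref{ThmLower} and \eqref{average} give \eqref{old-lower}.

\begin{proof}
Suppose that the conclusion fails. Since $\bar x$ is continuous, there are
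$c\in(0,\s^*)$ and $a\in\R$ such that $\bar x(t)\leq a+ct$ for all $t\geq0$.
After a translation in space, we may assume that
\begin{equation}\label{slow}
\bar x(t)\leq ct\qquad\text{for all }t\geq0.
\end{equation}

\medskip
\textit{Step 1: A weighted mass of cells grows exponentially.}

The polynomial $p^2-cp+1$ is at least $1$ for $p\leq0$. By \eqref{speed}, it is
also positive for $0<p\leq1/\chi$. Let $2\eta>0$ be its minimum on
$(-\infty,1/\chi]$. With $z_+:=\max\{z,0\}$, our second weight is
\begin{equation}\label{gaussian}
\phi(z):=\exp\Big(\frac z\chi-\frac\eta2\,z_+^2\Big).
\end{equation}
It is of class $C^1$ and belongs to $W^{2,1}(\R)$. Setting
$p(z):=1/\chi-\eta z_+\leq1/\chi$, we have $\phi'=p\phi$ and
$\phi''\geq(p^2-\eta)\phi$ almost everywhere.

Let $J(t):=\int\phi(x-ct)\rho(t,x)\,dx$, so that $J(0)>0$. If
$x\leq\bar x(t)$, then $z=x-ct\leq0$ by \eqref{slow}, and thus
$\chi\phi'(z)=\phi(z)$. Migrating and dividing cells therefore contribute
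equally to \eqref{mass-rho}, and the threshold drops out:
\[
\dot J=\int(\phi''-c\phi'+\phi)\,\rho\,dx
\geq\int(p^2-cp+1-\eta)\,\phi\,\rho\,dx\geq\eta J .
\]
Hence $J(t)\geq J(0)e^{\eta t}$.

\medskip
\textit{Step 2: The nutrient cannot sustain exponential growth.}

For $\e\in(0,\lambda^*]$, set
\[
E(t):=\int\psi_\e(x)\Big(\rho(t,x)+\frac{N(t,x)}{\Nth}\Big)dx .
\]
We add \eqref{mass-rho}, in the static frame, to \eqref{mass-N} divided by
$\Nth$. With $K:=1+\chi+D$, we obtain
\begin{align*}
\dot E={}&\int\big(\psi_\e''+\chi\psi_\e'\,\one_{x\leq\bar x(t)}\big)\rho\,dx
+\frac{D}{\Nth}\int\psi_\e''N\,dx\\
&+\int\psi_\e\Big(\one_{N>\Nth}\,\rho-\frac{\rho N}{\Nth}\Big)dx
\;\leq\;K\e E .
\end{align*}
Indeed, the last integral is nonpositive by \eqref{cost}, and the first two are
bounded using \eqref{sech} and $\e\leq1$. Hence $E(t)\leq E(0)e^{K\e t}$.

Since $\e\leq1/\chi$, there is $C>0$ such that $\phi(z)\leq Ce^{-\e|z|}$ on
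$\R$. By \eqref{sech}, it follows that
$\phi(x-ct)\leq Ce^{c\e t}\psi_\e(x)$. Combining this with Step~1, we find that
for all $t\geq0$,
\[
0<J(0)e^{\eta t}\leq J(t)\leq Ce^{c\e t}E(t)\leq CE(0)e^{(c+K)\e t}.
\]
Choosing $\e<\eta/(c+K)$ and letting $t\to+\infty$ gives a contradiction.
\end{proof}

\begin{remark}
Applied to a traveling wave, Theorem~\ref{ThmLower} recovers the fact that no
wave is slower than $\s^*$. The faster waves show that $\lambda^*$ cannot be
replaced by a smaller number in Theorem~\ref{ThmUpper}. Indeed, by
\cite[Theorem~3.1]{demircigil}, for each $\s>\s^*$ there is a wave of speed
$\s$ whose cell profile decays like $e^{-\mu z}$ with
$\mu=(\s-\sqrt{\s^2-4})/2$, and $\mu\to\lambda^*$ as $\s\to\s^*$.
\end{remark}

\end{document}
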